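\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\title{\textsc{$R$-equivalence on reductive groups over regular semilocal rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a regular semilocal domain containing a field, $K$ its fraction field and $G$ a reductive group scheme over $A$. We prove that the homomorphism $G(A)/R \rightarrow G(K)/R$ between groups of $R$-equivalence classes is an isomorphism. This analogue of the Grothendieck-Serre conjecture was established by Gille and Stavrova when $A$ is henselian, when $G$ is a torus and when $G$ is simply connected and isotropic. We remove all these restrictions by cutting off a rational homotopy near the boundary of a relative curve and then factorising it on the projective line. It follows that $R$-triviality of the generic fibre of $G$ implies $R$-triviality over every semilocal $A$-algebra, and that the same is true for any other identity satisfied by $R$-equivalence classes.
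\end{abstract}

\section{Introduction}

Two rational points of a variety are $R$-equivalent if a chain of rational curves joins them. This relation is due to Manin (see \cite{M}). For a linear algebraic group $G$ over a field $K$ the classes form a group $G(K)/R$, which is one of the basic obstructions to the rationality of $G$. It was computed for tori by Colliot-Th\'el\`ene and Sansuc in \cite{CTS1}, and for isotropic simply connected groups it is the Whitehead group of the Kneser-Tits problem (see \cite{G2}).

Many applications require to know how this group varies in a family. Specialisation of $R$-equivalence along a discrete valuation was studied by Koll\'ar in \cite{Ko} for projective varieties and by Gille in \cite{G1} for reductive groups, and it enters the recent work of \v{C}esnavi\v{c}ius on the Kneser-Tits problem (see \cite{C2}). In \cite{GS}, Gille and Stavrova defined a group $G(A)/R$ for a group scheme $G$ over any commutative ring $A$. Their definition has since been used by Gille and Parimala to prove local-global principles (see \cite{GP}). When $A$ is a regular semilocal domain with fraction field $K$ and $G$ is reductive, the central problem of the theory is whether
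$$G(A)/R \rightarrow G(K)/R$$
is an isomorphism. This is the counterpart for $R$-equivalence of the Grothendieck-Serre conjecture on torsors, which was proved for rings containing a field by Fedorov and Panin in \cite{FP} and by Panin in \cite{P2}.

The closest results are those of \cite{GS}. For rings containing a field, the map is shown there to be an isomorphism if $G$ is a torus (following \cite{CTS2}), if $G$ is semisimple, simply connected and of isotropic rank at least one, and if $A$ is henselian local. It is also shown to be surjective if $G$ has isotropic rank at least one, or if it has no proper parabolic subgroups over the residue fields of $A$. The related results of Balwe, Hogadi and Sawant in \cite{BHS} concern a Nisnevich sheaf, whose stalks are taken at henselian rings. Over fields, retract rationality and weak approximation for anisotropic simply connected groups are studied in \cite{RR}. The case of an arbitrary reductive group over a non-henselian ring was left open in \cite{GS}.

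In this paper we settle the problem for all reductive group schemes over all regular semilocal domains containing a field (see Theorem \ref{main}). In other words, we prove that
$$G(K)=G(A) \cdot RG(K) \qquad \text{and} \qquad G(A) \cap RG(K)=RG(A),$$
where $RG$ denotes the subgroup of elements that are $R$-equivalent to $1$. No assumption is made on the isotropy of $G$ or on the residue fields of $A$. Rings of mixed characteristic are not treated.

The main point is the second equality. A geometric construction of Panin replaces $\Spec A$ by a curve $C$ over $A$ with a section, and an $R$-equivalence over $K$ becomes a map to $G$ defined on $C \times \A^1$ outside a divisor of poles. If this divisor is finite over $\A^1_A$, the map can be used to glue a torsor on the projective line. A theorem of \v{C}esnavi\v{c}ius and Fedorov then factorises the map into two pieces, and each piece gives an $R$-equivalence over $A$ (see Proposition \ref{move}). Gluing arguments of this kind go back to \cite{CTO} and \cite{FP}, and Panin's construction was first applied to $R$-equivalence in \cite{GS}.

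In general the poles are not finite, because they escape to the boundary of $C$. Over a henselian base one could split off the finite part, but over $A$ the divisor may be irreducible. Our solution is to run the homotopy at different speeds in different parts of the curve. We multiply the time parameter by a rational function that is close to $1$ along the closed points of the section and close to $0$ along the boundary. This creates new poles, but keeps all the poles away from the boundary. It also changes the endpoint of the homotopy, but only within its $R$-equivalence class over $A$ (see Proposition \ref{cut}). The last assertion rests on Quillen's dilation argument (see \cite{Q}), and the use of functions with prescribed behaviour on two disjoint closed subsets of a relative curve is familiar from \cite{V}.

The theorem has consequences for rings that are not regular. It gives specialisation homomorphisms from $G(K)/R$ to $G(\Lambda)/R$ for every semilocal $A$-algebra $\Lambda$, and it shows that an identity between $R$-equivalence classes which holds over fields holds over all these algebras (see Theorem \ref{law}).\\

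\textbf{Outline.} Section 2 contains the definition of $R$-equivalence over rings and the dilation lemma. In Section 3 we factorise maps to $G$ by means of torsors on the projective line, and we deal with homotopies whose poles are finite over the base. The cut-off construction is carried out in Section 4. Section 5 combines these results to prove the main theorem. Section 6 is about specialisation to arbitrary semilocal rings.\\

\textbf{Notation.} The following symbols keep their meaning in all sections.\\

\begin{tabular}{c|l}
$G$ & a reductive group scheme (affine and smooth, with connected fibres)\\
$A$, $K$ & a noetherian domain and its fraction field\\
$\Lambda$ & a commutative ring\\
$\Lambda\langle s \rangle$ & $\Lambda[s]$ localised at all $P$ with $P(0),P(1) \in \Lambda^{\times}$\\
$RG(\Lambda)$ & the subgroup of $R$-trivial elements of $G(\Lambda)$\\
$G(\Lambda)/R$ & the quotient $G(\Lambda)/RG(\Lambda)$\\
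$g \sim g'$ & $g$ and $g'$ have the same class in $G(\Lambda)/R$\\
$C$, $\Delta$ & a curve over $A$ and a section $\Spec A \rightarrow C$\\
\end{tabular}\\

A curve over $A$ is a smooth affine $A$-scheme of pure relative dimension one. Regular rings are noetherian. If a map $\gamma$ to $G$ is defined along $\Delta$, we write $\gamma(\Delta) \in G(A)$ for its restriction.

\section{$R$-equivalence over rings}

We first recall the definition given in \cite[Section 2]{GS}. For a group scheme $G$ over $\Lambda$, put
$$RG(\Lambda)=\{\gamma(1) : \gamma \in G(\Lambda\langle s \rangle), \ \gamma(0)=1\}.$$
This is a normal subgroup of $G(\Lambda)$, and it is functorial in $\Lambda$. Over a field it is the $R$-equivalence class of $1$ in the sense of Manin. Multiplying by $\gamma(0)^{-1}$ shows that
\begin{equation}\label{ends}
\gamma(0) \sim \gamma(1) \qquad \text{for every } \gamma \in G(\Lambda\langle s \rangle).
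\end{equation}
Since $G$ is finitely presented, the functor $G(-)/R$ commutes with filtered colimits. If $\Lambda$ is semilocal, so is $\Lambda\langle s \rangle$. Its maximal ideals are $(\m,s)$ and $(\m,s-1)$, where $\m$ runs over the maximal ideals of $\Lambda$.

The next lemma says that a homotopy with denominators becomes regular when it is restricted to a small neighbourhood of a regular endpoint. It is a form of the dilation argument of \cite{Q}.

\begin{lem}\label{dil}
Let $\Lambda$ be a domain, $G$ a reductive group scheme over $\Lambda$ and $\varphi \in \Lambda$ a non-zero element. Let $P \in \Lambda[1/\varphi][s]$ be such that $P(1)$ is a unit in $\Lambda[1/\varphi]$, and let $\gamma \in G(\Lambda[1/\varphi][s][1/P])$ be such that $\gamma(1) \in G(\Lambda)$. Then, for every large enough $N$, the polynomial $Q(v)=P(1-\varphi^Nv)/P(1)$ belongs to $1+\varphi v\Lambda[v]$ and
$$\gamma(1-\varphi^Nv) \in G(\Lambda[v][1/Q]).$$
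\end{lem}
\begin{proof}
Embed $G$ as a closed subscheme of an affine space over $\Lambda$. Each coordinate of $\gamma$ has the form $F(s)/(P(s)/P(1))^m$, with $F \in \Lambda[1/\varphi][s]$ and $F(1) \in \Lambda$. Expand $F$ and $P/P(1)$ in powers of $1-s$. The substitution $1-s=\varphi^Nv$ leaves the constant terms unchanged and multiplies the $j$th coefficients by $\varphi^{Nj}$. Hence, for large $N$, all non-constant coefficients lie in $\varphi\Lambda$. The resulting coordinates satisfy the equations of $G$, because they do so after inverting $\varphi$ and $\Lambda[v][1/Q]$ is a domain.
\end{proof}

We will also use that regularity of a rational map to $G$ can be checked on an \'etale neighbourhood.

\begin{lem}\label{reg}
Let $O \rightarrow O'$ be a faithfully flat homomorphism of domains and $G$ an affine scheme over $O$. Then $G(O') \cap G(\Frac O)=G(O)$ in $G(\Frac O')$.
\end{lem}
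\begin{proof}
It is enough to show that $O' \cap \Frac O=O$. If $x,y \in O$ and $x/y \in O'$, then $x \in yO' \cap O=yO$.
\end{proof}

\section{Torsors on the projective line}

The aim of this section is to show that a homotopy on a curve gives an $R$-equivalence along a section as soon as its poles are finite over the base, even if they meet the section. The essential input is the following theorem.

\begin{thm}\label{cf}
Let $\Lambda$ be a semilocal ring, $G$ a reductive group scheme over $\Lambda$ and $E$ a $G$-torsor over $\PP^1_{\Lambda}$. Then the isomorphism class of the $G$-torsor $\sigma^*E$ over $\Lambda$ does not depend on the section $\sigma \in \PP^1(\Lambda)$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.6]{CF}. A closely related result was obtained in \cite{PS}.
\end{proof}

Let $t$ be the coordinate on $\A^1$. For a semilocal ring $\Lambda$, we regard $L_{\Lambda}=\Spec \Lambda\langle z \rangle$ as a scheme over $\PP^1_{\Lambda}$ by means of $t=z/(1-z)$. Thus $L_{\Lambda}$ is the semilocalisation of $\PP^1_{\Lambda}$ along the sections $t=0$ and $t=\infty$, which correspond to $z=0$ and $z=1$. We denote the values of a map $a$ along these two sections by $a(0)$ and $a(\infty)$. By (\ref{ends}), we have $a(0) \sim a(\infty)$ for every $a \in G(L_{\Lambda})$.

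\begin{prop}\label{fact}
Let $\Lambda$ be a noetherian semilocal ring, $G$ a reductive group scheme over $\Lambda$ and $\pi:V \rightarrow \A^1_{\Lambda}$ a separated \'etale morphism. Let $Y' \subset \A^1_{\Lambda}$ be a closed subscheme, finite over $\Lambda$, such that $Y=\pi^{-1}(Y')$ maps isomorphically onto $Y'$. Then, for every $\gamma \in G(V \setminus Y)$, there are
$$a \in G(L_{\Lambda} \setminus Y') \qquad \text{and} \qquad b \in G(V \times_{\PP^1_{\Lambda}} L_{\Lambda})$$
such that $b=a\gamma$ on $(V \setminus Y) \times_{\PP^1_{\Lambda}} L_{\Lambda}$.
\end{prop}
\begin{proof}
Being finite over $\Lambda$, the scheme $Y'$ is closed in $\PP^1_{\Lambda}$. Let $W$ be its complement. Then $\{V,W\}$ is an elementary Nisnevich covering of $\PP^1_{\Lambda}$, with $V \times_{\PP^1_{\Lambda}} W=V \setminus Y$. By descent, there is a $G$-torsor $E$ over $\PP^1_{\Lambda}$ with sections $e_V$ over $V$ and $e_W$ over $W$ such that $e_V=e_W\gamma$ on $V \setminus Y$.

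The section at infinity lies in $W$, so $E$ is trivial along it. Apply Theorem \ref{cf} over the semilocal ring $\Lambda\langle z \rangle$ to the sections $t=\infty$ and $t=z/(1-z)$. It follows that $E$ has a section $e$ over $L_{\Lambda}$. Define $a$ and $b$ by $e_W=ea$ and $e_V=eb$.
\end{proof}

To apply this proposition on an arbitrary curve we need a suitable map to the affine line. Over a finite residue field the curve may have too many points of small degree, and one first passes to a covering. This device is due to Panin (see \cite{P1} and \cite[Section 6]{C1}). We include a proof of the form that we need.

\begin{lem}\label{emb}
Let $A$ be semilocal and let $C$ be a curve over $A$ with a section $\Delta$. Let $S$ be a finite set of closed points of the closed fibres of $C$ which contains the closed points of $\Delta$. Then there are an affine open neighbourhood $C'$ of $S$, a finite \'etale morphism $\widetilde{C} \rightarrow C'$, a section $\widetilde{\Delta}$ of $\widetilde{C}$ lifting $\Delta$ and an $A$-morphism $\pi:\widetilde{C} \rightarrow \A^1_A$ such that:\\
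1) $\pi \circ \widetilde{\Delta}$ is the zero section;\\
2) $\pi$ is injective on the preimage $\widetilde{S}$ of $S$;\\
3) at every point of $\widetilde{S}$, the morphism $\pi$ is \'etale and induces an isomorphism of residue fields.
\end{lem}
\begin{proof}
Let $O$ be the semilocal ring of $C$ at $S$, and let $I \subset O$ be the ideal of $\Delta$. Fix $n \geq 3$. For each $y \in S$ choose a monic separable polynomial of degree $n$ over the residue field $\kappa(y)$ as follows. If $\kappa(y)$ is infinite, it is split, and $0$ is one of its roots. If $\kappa(y)$ is finite, it is irreducible for $y \notin \Delta$, and it is $T$ times an irreducible polynomial for $y \in \Delta$. By the Chinese remainder theorem these polynomials lift to a monic $F \in O[T]$ with $F(0) \in I$. Its discriminant is a unit. Hence $F=0$ defines a finite \'etale covering $\widetilde{C}$ of an affine neighbourhood $C'$ of $S$, and $T=0$ defines $\widetilde{\Delta}$.

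Let $\m$ be a maximal ideal of $A$, with residue field $\kappa$. Let $N_{\m}$ be the first infinitesimal neighbourhood, in the fibre $\widetilde{C}_{\kappa}$, of the points of $\widetilde{S}$ lying over $\m$. We claim that, for large $n$, there is a closed immersion $N_{\m} \rightarrow \A^1_{\kappa}$ sending $\widetilde{\Delta}(\m)$ to $0$.

If $\kappa$ is infinite, embed $\widetilde{C}_{\kappa}$ in an affine space. The geometric tangent spaces of $N_{\m}$ have dimension at most one, so a general linear form is a closed immersion on $N_{\m}$. We subtract from it a suitable constant. If $\kappa$ is finite, then $N_{\m}$ has at most $|S|+1$ points, and those different from $\widetilde{\Delta}(\m)$ have degree at least $n-1$. For large $n$ we can assign to them distinct closed points of $\A^1_{\kappa} \setminus \{0\}$ with the same residue fields. On any smooth curve over $\kappa$, the first infinitesimal neighbourhood of a closed point $y$ is isomorphic to $\Spec \kappa(y)[\epsilon]/(\epsilon^2)$. This proves the claim.

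By the Chinese remainder theorem, the functions on the schemes $N_{\m}$ lift to a function $\pi$ on $\widetilde{C}$. Its value along $\widetilde{\Delta}$ lies in the Jacobson radical of $A$, and we subtract this value. Conditions 1) and 2) and the assertion on residue fields now hold. At each point of $\widetilde{S}$ the map of closed fibres sends a uniformiser to a uniformiser, so it is \'etale there. The fibrewise criterion gives 3).
\end{proof}

We can now prove the result announced at the beginning of the section.

\begin{prop}\label{move}
Let $A$ be normal and semilocal, $G$ a reductive group scheme over $A$ and $C$ a curve over $A$ with a section $\Delta$. Put $B=A\langle s \rangle$. Let $Y \subset C_B$ be a closed subscheme that is finite over $B$, and let $\gamma \in G(C_B \setminus Y)$. Suppose that the restrictions $\gamma_0$ and $\gamma_1$ of $\gamma$ to $s=0$ and $s=1$ extend to a neighbourhood of $\Delta$ in $C$. Then
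$$\gamma_0(\Delta) \sim \gamma_1(\Delta) \qquad \text{in } G(A).$$
\end{prop}
\begin{proof}
The closed points of $Y$ lie over maximal ideals of $B$, so they project to finitely many closed points of the closed fibres of $C$. Let $S$ consist of these and of the closed points of $\Delta$, and apply Lemma \ref{emb}. Since $Y$ is semilocal, it is contained in $C'_B$, and its preimage in $\widetilde{C}_B$ is finite over $B$. We replace $C$ by an affine neighbourhood of $\widetilde{S}$ on which $\pi$ is \'etale, $\Delta$ by $\widetilde{\Delta}$, and $Y$ by the union of its preimage with $\widetilde{\Delta}_B$. The hypotheses and the elements $\gamma_i(\Delta)$ are unchanged.

The fibre of $Y$ over a maximal ideal of $B$ is a finite subscheme of a closed fibre of $C$ supported in $\widetilde{S}$. By conditions 2) and 3) of Lemma \ref{emb}, the morphism $\pi$ is a closed immersion on this fibre. By Nakayama's lemma, $B[t] \rightarrow \OO(Y)$ is surjective. Thus $\pi$ maps $Y$ isomorphically onto a closed subscheme $Y' \subset \A^1_B$. A section of a separated \'etale morphism is open and closed, so $\pi^{-1}(Y')=Y \sqcup Y''$. Put $V=C_B \setminus Y''$. It contains $Y$, and hence $\Delta_B$.

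Proposition \ref{fact}, applied over $B$, gives $a \in G(L_B \setminus Y')$ and $b \in G(V \times_{\PP^1_B} L_B)$ with $b=a\gamma$. The section $t=\infty$ avoids $Y'$, and $\Delta_B$ lies over $t=0$. Therefore $a(\infty)$ and $b(\Delta)$ are elements of $G(B)$. Denoting restriction to $s=i$ by a subscript, we get from (\ref{ends}) that
\begin{equation}\label{ab}
a_0(\infty) \sim a_1(\infty) \qquad \text{and} \qquad b_0(\Delta) \sim b_1(\Delta).
\end{equation}

Fix $i \in \{0,1\}$. We claim that the rational map $a_i$ is regular on all of $L_A$. It is regular along $t=\infty$, so only the points $(\m,t=0)$ have to be considered. Let $O$ be the local ring of $\PP^1_A$ at such a point, and $O'$ the local ring of $C$ at $\Delta(\m)$. Then $O \rightarrow O'$ is faithfully flat, and $O'$ is a domain because it is normal. Both $b_i$ and $\gamma_i$ belong to $G(O')$, hence so does $a_i=b_i\gamma_i^{-1}$. The claim follows from Lemma \ref{reg}.

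We may therefore evaluate $b_i=a_i\gamma_i$ along $\Delta$, and we obtain
$$\gamma_i(\Delta)=a_i(0)^{-1}b_i(\Delta) \sim a_i(\infty)^{-1}b_i(\Delta).$$
By (\ref{ab}), the class of the right-hand side does not depend on $i$.
\end{proof}

\section{Cutting off a homotopy}

The homotopies that come from the fraction field do not satisfy the finiteness hypothesis of Proposition \ref{move}. In this section we modify them so that they do.

Throughout the section, $A$ is normal and semilocal, $C$ is an integral curve over $A$ with an \'etale $A$-morphism to $\A^1_A$, and $\varphi \in \OO(C)$ is a non-zero function whose zero scheme $Z$ is finite over $A$.

Let $\overline{C}$ be the normalisation of $\PP^1_A$ in the function field of $C$. This field is separable over $K(t)$, so $\overline{C}$ is finite over $\PP^1_A$ and hence projective over $A$. By Zariski's main theorem, $C$ is an open subscheme of $\overline{C}$. Let $D=\overline{C} \setminus C$, and let $\mathcal{I}$ be the ideal sheaf of its reduced structure. Since $Z$ is finite over $A$, it is an effective Cartier divisor on $\overline{C}$ which does not meet $D$. We make no assumption on $D$, which may contain entire components of fibres.

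\begin{lem}\label{u}
Fix $n \geq 1$. For every large enough $N$ there is a section $u$ of $\mathcal{I}^n$ over $\overline{C} \setminus Z$ such that $\varphi^Nu$ is regular near $Z$ and restricts to $1$ on $Z$.
\end{lem}
\begin{proof}
As $Z$ and $D$ are disjoint, there are exact sequences
$$0 \rightarrow \mathcal{I}^n((N-1)Z) \rightarrow \mathcal{I}^n(NZ) \rightarrow \OO_{\overline{C}}(NZ)|_Z \rightarrow 0.$$
The scheme $Z$ is affine, so the maps $H^1(\overline{C},\mathcal{I}^n((N-1)Z)) \rightarrow H^1(\overline{C},\mathcal{I}^n(NZ))$ are surjective. They form a chain of surjections between finitely generated modules over the noetherian ring $A$. Hence they are isomorphisms for large $N$. For such $N$ the section $\varphi^{-N}$ of $\OO_{\overline{C}}(NZ)|_Z$ lifts to a global section $u$ of $\mathcal{I}^n(NZ)$.
\end{proof}

The function $u/(1+u)$ is the cut-off function described in the introduction. It allows us to prove the key result of the paper.

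\begin{prop}\label{cut}
Let $\Delta$ be a section of $C$ whose closed points lie in $Z$, let $G$ be a reductive group scheme over $A$ and let $g \in G(C)$. If the restriction of $g$ to $C \setminus Z$ belongs to $RG(\OO(C)[1/\varphi])$, then $g(\Delta) \in RG(A)$.
\end{prop}
\begin{proof}
By hypothesis, there are a polynomial
$$P=1+c_1s+\dots+c_ds^d \in \OO(C)[1/\varphi][s]$$
with $P(1)$ invertible and an element $\gamma \in G(\OO(C)[1/\varphi][s][1/P])$ with $\gamma(0)=1$ and $\gamma(1)=g$. The functions $c_j$ are regular on $\overline{C} \setminus (Z \cup D)$. Hence there is $n \geq 1$ such that $c_j\mathcal{I}^n \subset \mathcal{I}$ on $\overline{C} \setminus Z$ for all $j$. Choose $N \geq 1$ large enough for Lemma \ref{dil}, applied to $\OO(C)$, and for Lemma \ref{u}. Let $u$ be the function given by the latter, and put
$$h=\frac{u}{1+u} \qquad \text{and} \qquad \gamma'(s)=\gamma(hs).$$

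We first show that the poles of $\gamma'$ are finite over $A[s]$. Let $\Omega \subset \overline{C} \setminus Z$ be the open subset where $1+u$ is invertible. It contains $D$, because $u$ vanishes there. On $\Omega$ the function $h$ is a section of $\mathcal{I}^n$. Therefore
$$P(hs)=1+c_1hs+\dots+c_dh^ds^d$$
is a regular function on $\Omega \times \A^1$ which is equal to $1$ on $D \times \A^1$. Let $\Omega' \subset \Omega \times \A^1$ be the open subset where it is invertible, and let $Y$ be the complement of $\Omega'$ in $\overline{C} \times \A^1$, with its reduced structure. Then $Y$ is proper over $A[s]$. It does not meet $D \times \A^1$, so it is also a closed subscheme of the affine scheme $C \times \A^1$. Hence $Y$ is finite over $A[s]$. On $(C \times \A^1) \setminus Y$ the function $h$ is regular and the functions $\varphi$ and $P(hs)$ are invertible. Thus
$$\gamma' \in G((C \times \A^1) \setminus Y).$$

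Next we examine the endpoints. Clearly $\gamma'_0=1$, while $\gamma'_1=\gamma(h)$. Let $O$ be the semilocal ring of $C$ at the closed points of $\Delta$. These points lie in $Z$, so $\varphi$ belongs to the Jacobson radical of $O$ and $\varphi^Nu$ is a unit of $O$. It follows that
$$1-h=\frac{\varphi^N}{\varphi^N+\varphi^Nu}=\varphi^Nw \qquad \text{with } w \in O.$$
By Lemma \ref{dil}, the element $\delta(z)=\gamma(1-\varphi^Nwz)$ belongs to $G(O[z][1/Q(wz)])$, where $Q(wz) \equiv 1$ modulo $\varphi$. So $\delta \in G(O\langle z \rangle)$, with $\delta(0)=g$ and $\delta(1)=\gamma'_1$. In particular, $\gamma'_1$ extends to a neighbourhood of $\Delta$. Restricting $\delta$ along $\Delta$, we get $g(\Delta) \sim \gamma'_1(\Delta)$.

Finally, we apply Proposition \ref{move} to $\gamma'$, after base change from $A[s]$ to $A\langle s \rangle$. It gives $\gamma'_1(\Delta) \sim \gamma'_0(\Delta)=1$, and so $g(\Delta) \in RG(A)$.
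\end{proof}

\section{Comparison with the fraction field}

It remains to pass from a regular semilocal ring to a relative curve. For semilocal rings of smooth varieties this is done by the following theorem of Panin.

\begin{thm}\label{panin}
Let $X$ be an irreducible smooth affine scheme of positive dimension over a field $k$, and let $A$ be the semilocal ring of finitely many closed points $x_1,\dots,x_r$ of $X$. Let $G$ be a reductive group scheme over $X$, and let $f \in \OO(X)$ be a non-zero function vanishing at all $x_i$. Then there are an integral curve $C$ over $A$ with a section $\Delta$, an \'etale $A$-morphism $\tau:C \rightarrow \A^1_A$, a morphism $p:C \rightarrow X$ and a monic polynomial $\varphi \in A[t]$ such that:\\
1) $\tau \circ \Delta$ is the zero section and $p \circ \Delta$ is the canonical morphism $\Spec A \rightarrow X$;\\
2) $\tau$ maps $Z=\{\tau^*\varphi=0\}$ isomorphically onto $\{\varphi=0\}$, and $p(C \setminus Z) \subset X_f$;\\
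3) there is an isomorphism of $C$-group schemes $p^*G \cong G_A \times_A C$ which is the identity along $\Delta$.
\end{thm}
\begin{proof}
See \cite[Theorem 2.5]{P1} and \cite{P2}. For infinite $k$, see also \cite{PSV} and \cite{FP}.
\end{proof}

We use the isomorphism in 3) to regard pullbacks along $p$ as maps to $G_A$. The geometric case of the main theorem now follows from the two previous sections.

\begin{prop}\label{geom}
Let $A$ be the semilocal ring of finitely many closed points of an irreducible smooth affine scheme $X$ over a field, and let $G$ be a reductive group scheme over $A$. Then $G(A)/R \rightarrow G(K)/R$ is an isomorphism.
\end{prop}
\begin{proof}
We may assume that $\dim X>0$ and, after shrinking $X$, that $G$ is defined over $X$.

Let $g \in G(A) \cap RG(K)$. After shrinking $X$ again, we have $g \in G(X)$. There is a non-zero $f \in \OO(X)$ such that $g \in RG(\OO(X)[1/f])$, and we may assume that $f$ vanishes at the chosen closed points. Apply Theorem \ref{panin}. By condition 2), the scheme $Z$ is finite over $A$ and contains the closed points of $\Delta$, and $p^*g$ is $R$-trivial over $\OO(C \setminus Z)$. Proposition \ref{cut} shows that $g=(p^*g)(\Delta)$ belongs to $RG(A)$. This proves injectivity.

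Now let $g \in G(K)$. Choose a non-zero $f$, vanishing at the chosen closed points, such that $g \in G(X_f)$, and apply Theorem \ref{panin}. Proposition \ref{fact}, with $V=C$, $Y=Z$ and $\gamma=p^*g$, gives $a$ and $b$ such that $b=a \cdot p^*g$. The elements $a(\infty)$ and $b(\Delta)$ belong to $G(A)$. Let $\eta$ be the generic point of $\Spec A$. Both $b$ and $p^*g$ are regular at $\Delta(\eta)$, the latter because $p(\Delta(\eta))$ is the generic point of $X$. By Lemma \ref{reg}, the map $a$ is regular at the point $t=0$ of $\PP^1_K$. Hence $a \in G(L_K)$, and in $G(K)$ we have
$$g=a(0)^{-1}b(\Delta) \sim a(\infty)^{-1}b(\Delta) \in G(A).$$
This proves surjectivity.
\end{proof}

The general case is obtained by a limit argument. Some care is needed for surjectivity, since the maps in the limit need not be injective.

\begin{thm}\label{main}
Let $A$ be a regular semilocal domain containing a field, $K$ its fraction field and $G$ a reductive group scheme over $A$. Then the homomorphism
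$$G(A)/R \rightarrow G(K)/R$$
is an isomorphism.
\end{thm}
\begin{proof}
Let $k$ be the prime field of $A$. By Popescu's theorem (see \cite{Po}), $A$ is a filtered colimit of smooth $k$-algebras. Hence any finitely presented data over $A$ descend along a homomorphism $A_0 \rightarrow A$, where $A_0$ is smooth over $k$. Since $A$ is a domain, we may take $A_0$ to be a domain. For each maximal ideal of $A$, choose a maximal ideal of $A_0$ containing its preimage. The homomorphism $A_0 \rightarrow A$ then factors through the semilocalisation $A_1$ of $A_0$ at these maximal ideals, and Proposition \ref{geom} applies to $A_1$. We write $K_1$ for the fraction field of $A_1$.

Let $g \in G(A) \cap RG(K)$. Then $g \in RG(A[1/f])$ for some non-zero $f \in A$. Descend $G$, $g$, $f$ and the homotopy to data $G_1$, $g_1$, $f_1$ over a ring $A_1$ as above, with $g_1 \in RG_1(A_1[1/f_1])$. As $f_1 \neq 0$, we have $g_1 \in RG_1(K_1)$. By Proposition \ref{geom}, $g_1 \in RG_1(A_1)$, and so $g \in RG(A)$. Inj ectivity is proved for all the rings in the statement.

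Let $g \in G(K)$. Then $g \in G(A[1/f])$ for some non-zero $f$, and it descends to $g_1 \in G_1(A_1[1/f_1])$. By Proposition \ref{geom}, we can write $g_1=g_2r$ with $g_2 \in G_1(A_1)$ and $r \in RG_1(K_1)$. Let $\mathfrak{p}$ be the kernel of $A_1 \rightarrow A$. It does not contain $f_1$, so $r \in G_1((A_1)_{\mathfrak{p}})$. Injectivity for the regular local ring $(A_1)_{\mathfrak{p}}$ gives $r \in RG_1((A_1)_{\mathfrak{p}})$. This ring maps to $K$, and therefore $g \in G(A) \cdot RG(K)$.
\end{proof}

Together with the Grothendieck-Serre conjecture, the theorem gives a statement about torsors. Here $R$-equivalence on the $\Lambda$-points of a scheme is generated by the endpoints of its $\Lambda\langle s \rangle$-points.

\begin{cor}
Let $A$ and $G$ be as in Theorem \ref{main}, and let $E$ be a $G$-torsor over $A$. Then $E(A)/R \rightarrow E(K)/R$ is a bijection.
\end{cor}
\begin{proof}
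If $E(K)$ is empty, so is $E(A)$. Otherwise $E$ is trivial by \cite{FP} and \cite{P2}, and Theorem \ref{main} applies.
\end{proof}

\section{Specialisation to semilocal rings}

In this last section $A$ is a regular domain containing a field, not necessarily semilocal, and $G$ is a reductive group scheme over $A$. We show that the generic fibre of $G$ controls $R$-equivalence over all semilocal $A$-algebras. These may be singular, non-reduced or non-noetherian.

\begin{prop}\label{sp}
For every non-zero semilocal $A$-algebra $\Lambda$ there is a homomorphism
$$sp_{\Lambda}:G(K)/R \rightarrow G(\Lambda)/R,$$
natural in $\Lambda$, which sends the class of any $g \in G(A)$ to the class of its image in $G(\Lambda)$.
\end{prop}
\begin{proof}
Let $A_{\Lambda}$ be the localisation of $A$ at the elements that become units in $\Lambda$. These form the complement of the union of the preimages of the maximal ideals of $\Lambda$. So $A_{\Lambda}$ is a regular semilocal domain with fraction field $K$. By Theorem \ref{main}, we can define $sp_{\Lambda}$ as the composition
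$$G(K)/R \cong G(A_{\Lambda})/R \rightarrow G(\Lambda)/R.$$
A homomorphism of $A$-algebras $\Lambda \rightarrow \Lambda'$ induces an inclusion $A_{\Lambda} \subset A_{\Lambda'}$, which gives naturality.
\end{proof}

Let $w$ be an element of the free group on $n$ generators. A group satisfies the identity $w$ if $w(g_1,\dots,g_n)=1$ for all its elements $g_1,\dots,g_n$. Denote by $K(G^n)$ the function field of $G_K^n$, and by $\xi_1,\dots,\xi_n \in G(K(G^n))$ the points given by the projections.

\begin{thm}\label{law}
The following are equivalent:\\
1) $w(\xi_1,\dots,\xi_n)$ belongs to $RG(K(G^n))$;\\
2) $G(F)/R$ satisfies the identity $w$ for every field extension $F$ of $K$;\\
3) $G(\Lambda)/R$ satisfies the identity $w$ for every semilocal $A$-algebra $\Lambda$.
\end{thm}
\begin{proof}
Clearly 3) implies 2), and 2) implies 1). Assume 1). The scheme $G^n$ is smooth and affine over $A$ with connected fibres, so $A'=\OO(G^n)$ is a regular domain with fraction field $K(G^n)$. Elements $g_1,\dots,g_n \in G(\Lambda)$ make $\Lambda$ into an $A'$-algebra, in such a way that $\xi_i \in G(A')$ maps to $g_i$. By Proposition \ref{sp}, applied to $A'$, the class of $w(g_1,\dots,g_n)$ is the image under $sp_{\Lambda}$ of the class of $w(\xi_1,\dots,\xi_n)$. Hence it is trivial.
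\end{proof}

For example, if the groups $G(F)/R$ are commutative for all fields $F$ containing $K$, then so are all the groups $G(\Lambda)/R$. The simplest identity gives the next result, which extends to all reductive groups a vanishing theorem proved in \cite{GS} for tori and for simply connected groups of isotropic rank at least two. Recall that a group over a field is $R$-trivial if its group of $R$-equivalence classes vanishes over every field extension.

\begin{cor}
If $G_K$ is $R$-trivial, then $G(\Lambda)/R=1$ for every semilocal $A$-algebra $\Lambda$. In particular, an $R$-trivial reductive group over a field $k$ is $R$-trivial over every semilocal $k$-algebra.
\end{cor}

We conclude with a case of Theorem \ref{main} for rings that need not be noetherian.

\begin{cor}
Let $V$ be a valuation ring containing $\mathbb{Q}$, and let $H$ be a reductive group scheme over $V$. Then $H(V)/R \rightarrow H(\Frac V)/R$ is an isomorphism.
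\end{cor}
\begin{proof}
By Zariski's local uniformisation (see \cite{Z}), $V$ is a filtered union of regular local subrings containing $\mathbb{Q}$. The group scheme $H$ descends to one of them, and $\Frac V$ is the union of their fraction fields. The statement follows from Theorem \ref{main} by passing to the colimit.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{BHS} C. Balwe, A. Hogadi, A. Sawant, \textit{Strong $\A^1$-invariance of $\A^1$-connected components of reductive algebraic groups}, J. Topol. 16 (2023).

\bibitem{C1} K. \v{C}esnavi\v{c}ius, \textit{Grothendieck-Serre in the quasi-split unramified case}, Forum Math. Pi 10 (2022).

\bibitem{C2} K. \v{C}esnavi\v{c}ius, \textit{Kneser-Tits over fields of cohomological dimension $\leq 2$}, with an appendix by A. Bouthier and F. Scavia, arXiv:2611.27803.

\bibitem{CF} K. \v{C}esnavi\v{c}ius, R. Fedorov, \textit{Unramified Grothendieck-Serre for isotropic groups}, arXiv:2311.08660.

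\bibitem{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \textit{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES 75 (1992).

\bibitem{CTS1} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \textit{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem{CTS2} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \textit{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987).

\bibitem{FP} R. Fedorov, I. Panin, \textit{A proof of the Grothendieck-Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES 122 (2015).

\bibitem{G1} P. Gille, \textit{Sp\'ecialisation de la $R$-\'equivalence pour les groupes r\'eductifs}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{G2} P. Gille, \textit{Le probl\`eme de Kneser-Tits}, S\'eminaire Bourbaki, expos\'e 983, Ast\'erisque 326 (2009).

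\bibitem{GP} P. Gille, R. Parimala, \textit{A local-global principle for twisted flag varieties}, arXiv:2301.07572.

\bibitem{GS} P. Gille, A. Stavrova, \textit{$R$-equivalence on reductive group schemes}, arXiv:2107.01950.

\bibitem{Ko} J. Koll\'ar, \textit{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem{M} Yu. I. Manin, \textit{Cubic forms: algebra, geometry, arithmetic}, second edition, North-Holland, 1986.

\bibitem{P1} I. Panin, \textit{Nice triples and the Grothendieck-Serre conjecture concerning principal $G$-bundles over reductive group schemes}, Duke Math. J. 168 (2019).

\bibitem{P2} I. Panin, \textit{Proof of the Grothendieck-Serre conjecture on principal bundles over regular local rings containing a field}, Izv. Math. 84 (2020).

\bibitem{PS} I. Panin, A. Stavrova, \textit{On the Gille theorem for the relative projective line}, preprint, 2023.

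\bibitem{PSV} I. Panin, A. Stavrova, N. Vavilov, \textit{On Grothendieck-Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I}, Compos. Math. 151 (2015).

\bibitem{Po} D. Popescu, \textit{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).

\bibitem{Q} D. Quillen, \textit{Projective modules over polynomial rings}, Invent. Math. 36 (1976).

\bibitem{RR} \textit{Retract rationality, $R$-equivalence and weak approximation in semisimple simply connected groups}, arXiv:2612.19010.

\bibitem{V} V. Voevodsky, \textit{Cohomological theory of presheaves with transfers}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton University Press, 2000.

\bibitem{Z} O. Zariski, \textit{Local uniformization on algebraic varieties}, Ann. of Math. 41 (1940).

\end{thebibliography}

\end{document}
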